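\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
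\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Completely Decomposable Jacobians of Shimura Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekedahl and Serre asked whether the complex curves whose Jacobians are isogenous to products of elliptic curves have bounded genus. Assuming the generalized Riemann hypothesis, we answer this question for Shimura curves: as the totally real field, the quaternion algebra and the congruence subgroup all vary, only finitely many such curves occur. We prove this unconditionally for fields of degree at most three. For curves with nontrivial level structure, such as $X_1(\nn)$, we prove it unconditionally over all totally real fields at once, and allow simple factors of any bounded dimension. The key step produces eigenforms whose Hecke eigenvalues, at many primes simultaneously, lie in prescribed short intervals next to the Ramanujan bound. It is uniform in the field, because it uses only the nonnegativity of intersection numbers.
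\end{abstract}

\maketitle

\section{Introduction}

A complex abelian variety is \emph{completely decomposable} if it is isogenous to a product of elliptic curves. Ekedahl and Serre \cite{ES93} asked whether the curves with completely decomposable Jacobian have bounded genus. They gave examples up to genus $1297$, and the record is now $1777$ \cite{Auf26}. Modular curves are the main source of large examples. In the opposite direction, there is the following result \cite[\S6]{Ser97}.

\begin{thm}[Serre]\label{serre}
The largest dimension of a $\QQ$-simple factor of $J_0(N)$ tends to infinity with $N$.
\end{thm}

Serre's proof fixes a prime $p$. Factors of bounded dimension allow only finitely many eigenvalues of $T_p$, whereas these eigenvalues become equidistributed for a measure without atoms. We study the question of Ekedahl and Serre for all Shimura curves together. Here no prime can be fixed: the field may have no primes of small norm, and the quaternion algebra may ramify at those it has.

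Let $F$ be a totally real field and $B$ a quaternion algebra over $F$ that splits at exactly one real place. The norm one units $\cO^1$ of a maximal order give a lattice in $\PSL_2(\RR)$. A subgroup $\Gamma\subset\PSL_2(\RR)$ is \emph{arithmetic} if it is commensurable with such a lattice. It is a \emph{congruence group} if it also contains the image of a principal congruence subgroup of $\cO^1$. Let $X_\Gamma$ be the compact Riemann surface attached to $\Gamma\backslash\HH$ and $J_\Gamma$ its Jacobian. Let $d(\Gamma)$ be the largest dimension of a simple factor of $J_\Gamma$ over $\CC$, with $d(\Gamma)=0$ in genus zero. In the following three theorems $F$ and $B$ vary.

\begin{thm}\label{main}
Assume the generalized Riemann hypothesis for Dedekind zeta functions (GRH). Up to conjugacy, there are only finitely many congruence groups $\Gamma$ for which $J_\Gamma$ is completely decomposable. Moreover, the arithmetic groups with this property, congruence or not, lie in finitely many commensurability classes.
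\end{thm}

\begin{thm}\label{cubic}
Both conclusions of Theorem \ref{main} hold unconditionally if $F$ ranges over the totally real fields of degree at most $3$.
\end{thm}

Let $\pp$ be a prime at which $B$ splits, with $N\pp=q$. We say that $\Gamma$ has \emph{small image at $\pp$} if it lies in a conjugate of $\PGL_2(\cO_{F,\pp})$ and its image in $\PGL_2(\FF_q)$ has order at most $3q^{3/2}$. The usual subgroups $\Gamma_1(\nn)$ and $\Gamma(\nn)$ of $\cO^1$, with $\nn$ prime to the discriminant of $B$, have small image at every $\pp\mid\nn$. So does $\Gamma_0(\nn)$ if $\pp^2\mid\nn$, and so do the groups defined by normalizers of Cartan subgroups modulo $\pp$.

\begin{thm}\label{level}
Fix $d\geq1$. Up to conjugacy, only finitely many congruence groups $\Gamma$ have small image at some prime and satisfy $d(\Gamma)\le d$. No unproved hypothesis is needed.
\end{thm}

We have not been able to remove GRH from Theorem \ref{main} in general, and the question of Ekedahl and Serre for arbitrary curves remains open.

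Theorems \ref{main} and \ref{cubic} rest on an unconditional statement about Hecke eigenvalues. For a weight two representation $\Pi$ with trivial central character, write $|a_\qq(\Pi)|=2\sqrt{N\qq}\cos\theta_\qq(\Pi)$ with $0\le\theta_\qq(\Pi)\le\pi/2$. The curves $X_U$ and their good primes are defined in Section \ref{s:prelim}.

\begin{thm}[Edge density theorem]\label{edge}
There is an absolute constant $C_0$ with the following property. Let $X_U$ be a Shimura curve whose components have genus $g$. Let $x\ge C_0$, and let $\qq_1,\dots,\qq_r$ be distinct good primes with norms in $[x,2x]$. Suppose that $\delta,w>0$ satisfy
$$\frac{C_0r}{x}\le\delta^2\le\frac1{100},\qquad \frac1x\le w\le\frac\delta2,\qquad \log g\ge\frac{C_0r^2(\log x)^2}{w}.$$
Then for any $\vartheta_1,\dots,\vartheta_r\in[\delta,2\delta]$, some $\Pi$ occurring in $H^1(X_U,\CC)$ satisfies $|\theta_{\qq_i}(\Pi)-\vartheta_i|\le w$ for all $i$.
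\end{thm}

To see why the edge matters, suppose that every $a_\qq(\Pi)$ is an integer, and put $q=N\qq$. In the middle of the range, consecutive integers give angles about $q^{-1/2}$ apart. Near $\theta=0$ the gaps grow to about $q^{-1/4}$. We therefore get a contradiction from a good prime of norm up to $(\log g)^{4-\epsilon}$, and GRH supplies good primes of norm $(\log g)^{2+\epsilon}$.

However, a splitting over $\CC$ only forces $a_\qq(\Pi)^2$ to be an integer, and for this condition the gaps are too small. We deal with this by using many primes. We choose the intervals so that the integers $a_{\qq_i}(\Pi)^2$ must have distinct squarefree parts. The field of rationality of $\Pi$ is then larger than the Chebotarev theorem permits.

The closest earlier work is the following.
\begin{itemize}
\item Yamauchi \cite{Yam07} listed the $N$ for which $J_0(N)$ is a product of elliptic curves up to $\QQ$-isogeny. Paulhus and Sutherland \cite{PS25} searched through modular curves of small level. Chen, Lu and Zuo \cite{CLZ17} studied the boundedness question by methods of arithmetic geometry.
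\item Shin and Templier \cite{ST14} and Binder \cite{Bin17} proved that fields of rationality grow in automorphic families over a fixed base field. We use their observation that ramification at a large prime forces roots of unity into these fields. Compare Proposition \ref{large} with \cite[Lemma 10.3]{Bin17}.
\item Bounding traces on one side by the nonnegativity of a count of points is the method of Vl\u adu\c t and Drinfeld \cite{VD83}. Elkies, Howe and Ritzenthaler \cite{EHR14} used it to bound the genus of a curve with split Jacobian over a fixed finite field. We apply it to products of Hecke correspondences.
\item Long, Maclachlan and Reid \cite{LMR06} showed that only finitely many congruence groups have genus zero. The relation between geometric simple factors and inner twists goes back to Ribet \cite{Rib80}.
\end{itemize}

Section \ref{s:prelim} collects standard facts about Shimura curves. Section \ref{s:fields} relates simple factors to fields of rationality. In Section \ref{s:trace} we prove the trace inequality, and in Section \ref{s:edge} we deduce Theorem \ref{edge}. Section \ref{s:fixed} reduces the finiteness statements to curves of maximal level. The main theorems are proved in Section \ref{s:proof}.

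\subsection{Notation and Conventions}
\begin{itemize}
\item We put $n=[F:\QQ]$. We write $D_L$ for the absolute discriminant of a number field $L$, and $\Af$ for the finite ad\`eles of $F$.
\item $G$ is the algebraic group $B^\times/F^\times$, and $B^1$ is the kernel of the reduced norm $\nr$. The subgroup $G(F)^+\subset\PSL_2(\RR)$ consists of the elements of totally positive norm.
\item The \emph{core} of a positive integer $u$ is the squarefree $m$ for which $u/m$ is a square.
\item Implied constants are absolute unless we say otherwise.
\end{itemize}

\section{Preliminaries on Shimura Curves}\label{s:prelim}

For a compact open subgroup $U\subset G(\Af)$, put $\Gamma_U=G(F)^+\cap U$ and
$$X_U=G(F)^+\backslash\bigl(\HH\times G(\Af)/U\bigr),$$
with cusps added if $B=M_2(\QQ)$. The group $\Gamma_U$ is a congruence group, and $X_{\Gamma_U}$ is a component of $X_U$. The curve $X_U$ has a canonical model over $F$, and $\Gal(\overline F/F)$ permutes its components transitively. Hence all components have the same genus $g(U)$, and their Jacobians have the same largest dimension $d(U)=d(\Gamma_U)$ of a simple factor. If $\Gamma\subset\Gamma'$, then $d(\Gamma')\le d(\Gamma)$.

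\begin{defn}
A prime $\qq$ is \emph{good} for $U$ if $B$ splits at $\qq$ and $U=U^\qq\times U_\qq$ with $U_\qq$ conjugate to $\PGL_2(\cO_{F,\qq})$. We call $U$ \emph{maximal} if $U=\prod_vU_v$ with every $U_v$ a maximal compact subgroup of $G(F_v)$. For maximal $U$, let $\nn(U)$ be the product of the primes that are not good, and put $\cL(U)=\log(g(U)+3)$.
\end{defn}

At a split prime, a maximal compact subgroup is the stabilizer of a vertex or of an edge of the Bruhat--Tits tree. At a ramified prime it is all of $G(F_v)$. Every arithmetic group attached to $B$ lies in $G(F)^+$ and has compact closure in $G(\Af)$. It therefore lies in $\Gamma_U$ for some maximal $U$ \cite{Bor81}.

\subsection{Area and Genus}
We use three published results.
\begin{enumerate}[({A}1)]
\item There are finitely many conjugacy classes of arithmetic groups of bounded area \cite{Bor81}.
\item Every arithmetic group satisfies $n\ll\log(2+\area(\Gamma\backslash\HH))$. See \cite[\S4]{CF86} and \cite[\S3]{BGLS10}.
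\item A congruence group of genus $g$ has area at most $\frac{128\pi}{3}(g+1)$. This is Zograf's inequality combined with the bound $\lambda_1\ge3/16$. See \cite{Zog91,LMR06}.
\end{enumerate}

\begin{lem}\label{size}
If $U$ is maximal, then $n+\log D_F+\log N\nn(U)\ll\cL(U)$.
\end{lem}

\begin{proof}
The bound for $n$ follows from (A2) and (A3). Write $\nn=\nn(U)$, and let $\omega$ be its number of prime factors. The group $U$ is the normalizer of an Eichler order $\mathcal E$ of squarefree level. By the volume formula \cite{Bor81}, the group $\mathcal E^1/\pm1$ has area at least
$$\frac{8\pi D_F^{3/2}\zeta_F(2)}{(4\pi^2)^n}\prod_{\pp\mid\nn}(N\pp-1).$$
This group is the kernel of $\nr:\Gamma_U\to F^\times/F^{\times2}$. Classes in the image have even valuation outside $\nn$, so there are at most $2^{n+\omega}h_F$ of them. Every ideal class contains an ideal of norm at most $D_F^{1/2}$, so $h_F\le D_F\zeta_F(2)$. Finally, $(q-1)/2\ge\sqrt q$ for $q\ge7$, and at most $3n$ primes have norm less than $7$. Thus $\Gamma_U$ has area at least $e^{-O(n)}(D_FN\nn)^{1/2}$. Now apply (A3).
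\end{proof}

\subsection{Cohomology}
Let $\cA$ be the set of infinite-dimensional cuspidal automorphic representations of $G$ that are weight two discrete series at the split real place and trivial at the other real places. Let $\cA(U)$ be the finite subset on which $\Pi_f^U\ne0$. Fix a prime $\ell$ and an isomorphism $\CC\cong\overline\QQ_\ell$. There is a Hecke and Galois equivariant decomposition \cite{Car86}
\begin{equation}\label{decomp}
H^1(X_U,\overline\QQ_\ell)=\bigoplus_{\Pi\in\cA(U)}\Pi_f^U\otimes\rho_\Pi .
\end{equation}
Here $\rho_\Pi$ is a two-dimensional representation of $\Gal(\overline F/F)$, and it is irreducible \cite{Tay95}. It is unramified at each good $\qq\nmid\ell$. Geometric Frobenius there has determinant $N\qq$, and its trace $a_\qq(\Pi)$ is the eigenvalue of $T(\qq)$. The number $a_\qq(\Pi)$ is a totally real algebraic integer, all of whose conjugates have absolute value at most $2\sqrt{N\qq}$.

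The group $\Aut(\CC)$ permutes $\cA(U)$, with $(\Pi^\sigma)_f=\Pi_f\otimes_{\CC,\sigma}\CC$. The stabilizer of $\Pi$ has fixed field $\QQ(\Pi)$, the \emph{field of rationality}. It is generated by the $a_\qq(\Pi)$ with $\qq$ good.

For a quadratic Hecke character $\chi$, we write $\Pi\otimes\chi$ for the twist by $\chi\circ\nr$. We say that $\Pi$ has \emph{CM by $E$} if $\Pi\cong\Pi\otimes\eta_E$, where $\eta_E$ is the character of a quadratic extension $E/F$. The transfer of $\Pi$ to $\mathrm{GL}_2$ is then induced from a unitary Hecke character $\psi$ of $E$, unique up to $\Gal(E/F)$ \cite{LL79}. None of its local components is a twist of the Steinberg representation. The condition at infinity makes $E$ totally imaginary. It follows that $E$ is unique, since two such fields would give a third one that is totally real.

\section{Simple Factors and Fields of Rationality}\label{s:fields}

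\begin{lem}\label{twists}
Suppose that $\Pi\in\cA(U)$ does not have CM. Then its conjugates $\Pi^\sigma$ fall into at most $d(U)$ classes under quadratic twisting. In particular, $a_\qq(\Pi)^2$ has degree at most $d(U)$ for every good $\qq$.
\end{lem}

\begin{proof}
We first check that $\rho_\Pi$ is irreducible on every open subgroup. If not, Clifford theory shows that it is induced from a quadratic extension or is scalar on an open subgroup. In the first case $\Pi$ has CM. The second case is impossible, because the two Hodge--Tate weights are integers with odd sum. The same applies to each $\Pi^\sigma$.

Now suppose that the representations attached to two conjugates agree on an open normal subgroup. By Schur's lemma they differ by a character. This character is quadratic or trivial, since the determinants agree. By strong multiplicity one the two conjugates are twists of each other.

The space $H^1(X_U,\QQ)$ is a sum of subspaces $V=H^1(A,\QQ)$, where $A$ runs over simple quotients of the Jacobians of the components. Choose $V$ so that $V\otimes\CC$ has nonzero projection to the $\Pi$-isotypic part. As $V$ is rational, its projection to each $\Pi^\sigma$-isotypic part is nonzero too. The quotient $A$ is defined over a number field, so $V\otimes\overline\QQ_\ell$ is stable under an open normal subgroup of $\Gal(\overline F/F)$. By \eqref{decomp}, the restriction of every $\rho_{\Pi^\sigma}$ is one of its constituents. Since $\dim V\le2d(U)$, at most $d(U)$ of these restrictions are distinct. The last assertion holds because twisting does not change $a_\qq^2$.
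\end{proof}

\begin{lem}\label{nocm}
Let $\Pi\in\cA$.
\begin{enumerate}[(i)]
\item Let $v$ be a finite place. If $\Pi_v$ and $(\Pi\otimes\chi)_v$ both have nonzero vectors fixed by a maximal compact subgroup, then $\chi$ is unramified at $v$.
\item Suppose that $\Pi_v$ is trivial at every finite place where $B$ ramifies. If $\Pi$ has CM by $E$, then $E/F$ ramifies at some finite place.
\end{enumerate}
In particular, if $U$ is maximal, then no member of $\cA(U)$ has CM.
\end{lem}

\begin{proof}
(i) If $B$ ramifies at $v$, both representations are trivial, so $\chi_v=1$. Otherwise both have Iwahori-fixed vectors, so inertia acts trivially in both Weil--Deligne parameters.

(ii) The trivial representation of a ramified $G(F_v)$ transfers to the Steinberg representation. Hence $B$ splits at all finite places. It ramifies at $n-1$ real places, so $n$ is odd. If $\eta_E$ were unramified at all finite places, then $1=\prod_v\eta_{E,v}(-1)=(-1)^n$, which is false.
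\end{proof}

\begin{cor}\label{integral}
Let $U$ be maximal with $d(U)\le1$, and let $\Pi\in\cA(U)$. For each $\sigma$ we have $\Pi^\sigma=\Pi\otimes\chi_\sigma$ for a unique character $\chi_\sigma$ with $\chi_\sigma^2=1$, and $\chi_\sigma$ is unramified at all finite places. For good $\qq$ we have $a_\qq(\Pi)^2\in\ZZ$. If $\qq$ has a totally positive generator, then $a_\qq(\Pi)\in\ZZ$.
\end{cor}

\begin{proof}
Combine the two lemmas with the identity $\sigma(a_\qq(\Pi))=\chi_\sigma(\qq)a_\qq(\Pi)$.
\end{proof}

\subsection{The Number of Inner Twists}
We recall the Chebotarev theorem of Lagarias and Odlyzko, in the form given in \cite[Th\'eor\`eme 4]{Ser81}. Assume GRH. Let $L/F$ be Galois with group $\Delta$, and let $C$ be a conjugacy class. For $y\geq 2$, the number of unramified primes of norm at most $y$ with Frobenius class $C$ is
\begin{equation}\label{cheb}
\frac{|C|}{|\Delta|}\Bigl(\Li(y)+O\bigl(\sqrt y\,(\log D_L+[L:\QQ]\log y)\bigr)\Bigr).
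\end{equation}
If $L/F$ is unramified outside the primes above a set $P$ of rational primes, then \cite[\S1.3]{Ser81} gives
\begin{equation}\label{disc}
\log D_L\le|\Delta|\log D_F+[L:\QQ]\Bigl(\log|\Delta|+\sum_{p\in P}\log p\Bigr).
\end{equation}
The next proof adapts Faltings' argument for distinguishing $\ell$-adic representations by finitely many traces \cite{Fal83}.

\begin{prop}\label{inner}
Assume GRH, and let $\epsilon>0$. Let $U$ be maximal with $d(U)\le1$, and suppose that $\cL=\cL(U)$ is large enough in terms of $\epsilon$. Then $[\QQ(\Pi):\QQ]\le\cL^\epsilon$ for all $\Pi\in\cA(U)$.
\end{prop}

\begin{proof}
By Corollary \ref{integral}, the field $\QQ(\Pi)$ is generated by square roots of positive integers. Let its degree be $t=2^s$. Let $\cM$ be the set of squarefree $m\ge1$ with $\sqrt m\in\QQ(\Pi)$. Under multiplication modulo squares, $\cM$ is the dual group of $\Gal(\QQ(\Pi)/\QQ)$. The map $\sigma\mapsto\chi_\sigma$ is an injective homomorphism on this Galois group. Its dual is a surjection $\kappa:\Gal(\overline F/F)\to\cM$ such that
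$$a_\qq(\Pi)\in\sqrt{\kappa(\mathrm{Frob}_\qq)}\cdot\ZZ\qquad\text{for all good }\qq.$$

We claim that every $m\in\cM$ satisfies $m\ll(t\cL)^5$. Take $\ell=2$ and $\rho=\rho_\Pi$. Let $R_m$ be the $\ZZ_2$-span of $\rho(\kappa^{-1}(m))$ in $M_2(\overline\QQ_2)$. By the density of Frobenius elements, $\tr\rho$ takes values in $\ZZ_2$ on $\ker\kappa$. Since $\rho$ is irreducible on $\ker\kappa$, some four elements of $\rho(\ker\kappa)$ form a basis of $M_2(\overline\QQ_2)$. The trace pairing with them embeds $R_1$ in $\ZZ_2^4$. Also $R_m=\rho(\gamma)R_1$ whenever $\kappa(\gamma)=m$. So $R_m$ spans $M_2(\overline\QQ_2)$, and the trace does not vanish on it.

Form the $\cM$-graded ring $R=\bigoplus_mR_m$. Let $\tilde\rho:\Gal(\overline F/F)\to R^\times$ send $\gamma$ to $\rho(\gamma)$, placed in degree $\kappa(\gamma)$. The image of $\tilde\rho$ spans $R$. Its image $\Delta$ in $(R/2R)^\times$ has order at most $16t$, and it cuts out an extension $L/F$ unramified outside $2\nn(U)$. By \eqref{disc} and Lemma \ref{size},
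$$\log D_L\ll t\log(2t)\,\cL^2,\qquad [L:\QQ]\ll t\cL .$$
Only $O(\cL)$ primes divide $2\nn(U)$. So \eqref{cheb} shows that each conjugacy class of $\Delta$ is the Frobenius class of a prime $\qq\nmid2\nn(U)$ with $N\qq\ll(t\cL)^5$.

By Nakayama's lemma, the conjugates of these Frobenius elements span $R$. The trace of the component of degree $m$ is a nonzero linear form on $R$, invariant under conjugation by the image of $\tilde\rho$. Hence one of these primes has $\kappa(\mathrm{Frob}_\qq)=m$ and $a_\qq(\Pi)\ne0$. Then $m\le a_\qq(\Pi)^2\le4N\qq$, which proves the claim.

At least $s$ primes divide some element of $\cM$, and each of them divides exactly half of the elements. So the geometric mean of $\cM$ is at least $\sqrt{s!}$. The claim gives $\sqrt{s!}\ll32^s\cL^5$, and therefore $s=o(\log\cL)$.
\end{proof}

\section{A One-Sided Bound on Traces}\label{s:trace}

Suppose that $g(U)\ge1$. Give each $\Pi\in\cA(U)$ a mass proportional to $\dim\Pi_f^U$, with total mass one. We write $\PP_U$ and $\EE_U$ for the resulting probability and expectation. For $m\ge0$ put
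$$S_m(\theta)=\frac{\sin(2m+1)\theta}{\sin\theta}=\sum_{|j|\le m}e^{2ij\theta}.$$
These are the irreducible characters of $\mathrm{SO}(3)$. They are orthonormal for the probability measure $d\mu=\frac4\pi\sin^2\theta\,d\theta$ on $[0,\pi/2]$.

\begin{prop}\label{trace}
Let $\qq_1,\dots,\qq_r$ be distinct good primes with norms $q_i$, and let $m_1,\dots,m_r\ge0$. If $g(U)\ge2^r\prod_iq_i^{2m_i}$, then
$$\EE_U\Bigl[\prod_iS_{m_i}(\theta_{\qq_i})\Bigr]\le2\prod_iq_i^{-m_i}.$$
\end{prop}

\begin{proof}
For a good prime $\qq$ of norm $q$, the operator $T(\qq^{2m})$ sums over the vertices of the tree at distances $0,2,\dots,2m$. It has degree $1+q+\dots+q^{2m}\le2q^{2m}$, and it acts on $\Pi_f^U$ by $q^mS_m(\theta_\qq(\Pi))$. Thus
$$T=\prod_iT(\qq_i^{2m_i})=1+Z,$$
where $Z$ is an effective correspondence of degree at most $g=g(U)$ over each factor of $X_U\times X_U$. It sends $[z,b]$ to $\sum_j[z,bb_j]$ for certain $b_j\notin U$.

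The divisor $Z$ has no component in common with the diagonal. Otherwise $[z,bb_j]=[z,b]$ would hold for some $b$, some $j$ and uncountably many $z$. As $G(F)^+$ is countable, a single $\gamma\in G(F)^+$ would fix infinitely many $z$ and satisfy $\gamma bU=bb_jU$. This gives $\gamma=1$ and $b_j\in U$, a contradiction.

So the intersection number of $Z$ with the diagonal is nonnegative. Let $h$ be the number of components of $X_U$. The Lefschetz formula gives
$$\tr(Z\mid H^1)\le\tr(Z\mid H^0)+\tr(Z\mid H^2)\le2hg.$$
Since $\dim H^1(X_U,\CC)=2hg$, the average eigenvalue of $T$ is at most $2$.
\end{proof}

\begin{cor}\label{upper}
Let $\qq$ be good, and suppose that $g(U)\ge2(N\qq)^{2k}$ for an integer $k\ge1$. Then, for every $\vartheta$,
$$\PP_U(\theta_\qq\le1/k)\le8/k^2\qquad\text{and}\qquad\PP_U(\theta_\qq=\vartheta)\le26/k.$$
\end{cor}

\begin{proof}
Put $e_m=\EE_U[S_m(\theta_\qq)]$. Then $e_0=1$, and $e_m\le2^{1-m}$ for $1\le m<k$. The function
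$$\sum_{m<k}S_m(\theta)=\frac{\sin^2k\theta}{\sin^2\theta}$$
is nonnegative, and is at least $(2k/\pi)^2$ for $\theta\le1/k$. Its expectation is at most $3$, which gives the first bound.

The same expectation is nonnegative, and the positive $e_m$ with $m<k$ sum to at most $3$. Hence $\sum_{m<k}|e_m|\le6$. Now consider
$$1+2\sum_{0<m<k}\Bigl(1-\frac mk\Bigr)\cos2m\vartheta\,\cos2m\theta .$$
This is the average of two translates of the Fej\'er kernel. So it is nonnegative, and it is at least $k/2$ at $\theta=\vartheta$. Since $2\cos2m\theta=S_m(\theta)-S_{m-1}(\theta)$, its expectation is at most $13$.
\end{proof}

We can now run the argument of Theorem \ref{serre} uniformly in $F$ and $B$.

\begin{cor}\label{small}
Let $U$ be maximal with $d(U)\le d$, and suppose that $U$ has a good prime of norm $q$. Then $g(U)$ is bounded in terms of $d$ and $q$ alone.
\end{cor}

\begin{proof}
Call the prime $\qq$. By Lemmas \ref{twists} and \ref{nocm}, each $a_\qq(\Pi)^2$ is an algebraic integer of degree at most $d$ with all conjugates in $[0,4q]$. The number $c(d,q)$ of such integers is finite. By Corollary \ref{upper}, $g(U)<2q^{2k}$ for $k=26c(d,q)+1$.
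\end{proof}

\section{The Edge Density Theorem}\label{s:edge}

Proposition \ref{trace} gives a lower bound for an expectation only when the nonconstant coefficients of the function are nonpositive. We will arrange this by subtracting, from a bump function on the desired box, a sharper bump at $\theta=0$ of slightly smaller mass.

Put $s_m=S_m/(2m+1)$, so that $|s_m|\le1$.

\begin{lem}\label{kernel}
There is an absolute $c_0\in(0,1)$ such that, for $m\ge1$ and $0<\theta\le\pi/2$,
$$s_m(\theta)\ge1-2m^2\theta^2,\qquad |s_m(\theta)|\le\frac{\pi}{2(2m+1)\theta},\qquad |s_m(\theta)|\le1-c_0\min(1,m^2\theta^2).$$
\end{lem}

\begin{proof}
The first bound follows from the identity $1-s_m(\theta)=\frac2{2m+1}\sum_{|j|\le m}\sin^2j\theta$. The second follows from $\sin\theta\ge2\theta/\pi$, and it implies the third when $(2m+1)\theta\ge\pi$. When $(2m+1)\theta<\pi$ we have $s_m(\theta)>0$ and $|j\theta|\le\pi/2$ for $|j|\leq m$. The identity then gives $1-s_m(\theta)\gg m^2\theta^2$.
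\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
The constant $C_0$ is chosen last, and no other constant depends on it. Put
$$M=\lceil2/w\rceil,\qquad A=\lceil10r\log x\rceil,\qquad k=2AM.$$
Note that $k\ge1/\delta$.

\emph{Step 1: a bump function on the box.} Define
$$\psi_i(\theta)=I_i^{-1}\bigl(s_M(\theta-\vartheta_i)^{2A}+s_M(\theta+\vartheta_i)^{2A}\bigr),$$
where $I_i$ is chosen so that $\int\psi_i\,d\mu=1$. By Lemma \ref{kernel}, the first summand is at least $1/2$ on $[\vartheta_i,\vartheta_i+1/(4AM)]$. So
$$I_i\gg\frac{\delta^2}{AM}\gg\frac1{x^2\log x},$$
and we may assume $I_i\ge2x^{-3}$. Hence $0\le\psi_i\le x^3$.

If $\theta\in[0,\pi/2]$ and $|\theta-\vartheta_i|>w$, then both $\theta\pm\vartheta_i$ are at distance at least $w$ from $\pi\ZZ$. Lemma \ref{kernel} gives $|s_M(\theta\pm\vartheta_i)|\le1/2$, so $\psi_i(\theta)\le x^34^{-A}\le x^{3-13r}$. Put $\Psi(\theta_1,\dots,\theta_r)=\prod_i\psi_i(\theta_i)$. We obtain
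\begin{equation}\label{tail}
\Psi\le x^{-10}\quad\text{unless }|\theta_i-\vartheta_i|\le w\text{ for all }i.
\end{equation}

The function $\psi_i$ is an even trigonometric polynomial in $2\theta$ of degree at most $k$. Hence
$$\psi_i=\sum_{m\geq 0}(2m+1)u_{i,m}S_m,\qquad u_{i,m}=\int s_m\psi_i\,d\mu,$$
with $u_{i,0}=1$ and $u_{i,m}=0$ for $m>k$. At least half of the mass of $\psi_i\,d\mu$ lies in $|\theta-\vartheta_i|\le w$, where $\theta\ge\delta/2$. With $c=c_0/8$, Lemma \ref{kernel} gives
\begin{equation}\label{ubound}
|u_{i,m}|\le1-t_m,\qquad t_m:=c\min(1,m^2\delta^2).
\end{equation}

\emph{Step 2: a bump function at the edge.} Let $N=C_1k$ for a large absolute integer $C_1$, and put
$$\varphi=\frac{S_N^6}{\int S_N^6\,d\mu}=\sum_{m\le6N}(2m+1)v_mS_m,\qquad v_m=\int s_m\varphi\,d\mu .$$
We have $v_0=1$ and $0\le v_m\le1$, because $S_N^6$ is a nonnegative function and is the character of a representation. The interval $\theta\le1/(2N)$ shows that $\int S_N^6\,d\mu\gg N^3$. The bound $|S_N(\theta)|\ll\min(N,1/\theta)$ shows that $\int\theta^2S_N^6\,d\mu\ll N$. By Lemma \ref{kernel}, it follows that $v_m\ge1-O(m^2/N^2)$.

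For $1\le m\le k$ we have $m^2/N^2\le C_1^{-2}\min(1,m^2\delta^2)$. We can therefore fix $C_1$ so that $v_m\ge1-t_m/2$ in this range. Put $\lambda=1-c\delta^2/2$. Since $t_m\ge c\delta^2$ and $1-t_m\le(1-t_m/2)^2$, the bound \eqref{ubound} gives
\begin{equation}\label{dominate}
|u_{i,m}|\le\lambda v_m\qquad\text{for all }m\ge1.
\end{equation}
For $m>k$ this is trivial.

\emph{Step 3: comparison.} Put $\Phi=\prod_i\varphi(\theta_i)\ge0$. For $\mm=(m_1,\dots,m_r)$, write $S_\mm=\prod_iS_{m_i}(\theta_i)$ and $|\mm|=\sum_i m_i$. Then $\Psi-\lambda\Phi=\sum_\mm f_\mm S_\mm$, where all $m_i\le6N$ and
$$f_\mm=\Bigl(\prod_iu_{i,m_i}-\lambda\prod_iv_{m_i}\Bigr)\prod_i(2m_i+1).$$
Thus $f_{\mathbf 0}=c\delta^2/2$. By \eqref{dominate}, we have $-2\cdot3^{|\mm|}\le f_\mm\le0$ for $\mm\ne\mathbf 0$.

The logarithm of $2^r(2x)^{12Nr}$ is $O(r^2(\log x)^2/w)$. So for large $C_0$, Proposition \ref{trace} applies to every $\mm$ in the sum. Evaluating at $\theta_i=\theta_{\qq_i}$, it gives $\EE_U[S_\mm]\le2x^{-|\mm|}$. Therefore
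$$\EE_U[\Psi]\ge\EE_U[\Psi-\lambda\Phi]\ge\frac{c\delta^2}2-4\Bigl(\bigl(1-\tfrac3x\bigr)^{-r}-1\Bigr)\ge\frac{c\delta^2}2-O\Bigl(\frac rx\Bigr).$$
Since $\delta^2\ge C_0r/x$, the right side exceeds $1/x$ for large $C_0$. By \eqref{tail}, some $\Pi\in\cA(U)$ has its angles in the box.
\end{proof}

\section{Reduction to Maximal Level}\label{s:fixed}

In this section we fix $F$, $B$, a maximal subgroup $U_0$ and an integer $d$. All bounds may depend on these data. The main difficulty is that CM representations occur at smaller levels, and Lemma \ref{twists} says nothing about them.

\begin{lem}\label{sigma}
Given a finite set of primes, there is a finite set $\Sigma$ of good primes for $U_0$, disjoint from it, with the following property. The genus $g(U)$ is bounded as $U$ ranges over the open subgroups of $U_0$ that have $d(U)\le d$ and for which all primes of $\Sigma$ are good.
\end{lem}

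\begin{proof}
Choose a good prime $\qq$ outside the given set, with norm $q$. Let $E/F$ be a totally imaginary quadratic extension in which $\qq=\fQ\overline\fQ$ splits. Let $C_E$ be the class group of $E$ modulo the classes of ideals of $F$, and let $t(E)$ be the order of $\fQ^4$ in $C_E$.

Only finitely many $E$ have $t=t(E)<82$. Indeed, $(\fQ/\overline\fQ)^{4t}$ has a generator of the form $\beta=\alpha/\overline\alpha$, and $E=F(\beta)$. The number $q^{4t}\beta$ is an algebraic integer of degree at most $2n$ whose conjugates all have absolute value $q^{4t}$. So it lies in a finite set. For each of these exceptional fields, choose a good prime that is inert in it and lies outside the given set. Let $\Sigma$ consist of these primes and $\qq$.

Let $U$ be as in the statement, with $g(U)$ large. Let $\mathcal C\subset\cA(U)$ consist of the representations with CM by a field $E$ in which $\qq$ splits and $t(E)\ge82$. We claim that $\PP_U(\mathcal C)\le1/2$.

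Suppose that $\Pi(\psi)\in\mathcal C$ is induced from a character $\psi$ of $E$, and let $\nu$ be a character of $C_E$. At a place of $F$ that does not split in $E$, the local component of $\nu^2$ is trivial. At a split place, replacing $\psi$ by $\psi\nu^2$ changes the inducing characters of a principal series by unramified characters. By Mackey's formula, this does not change its restriction to a compact subgroup of $G(F_v)$. The central character is also unchanged. So $\Pi(\psi\nu^2)$ belongs to $\cA$, and it has the same restriction to $U_0$ as $\Pi(\psi)$. In particular it lies in $\mathcal C$ and has the same mass.

We have $\psi(\fQ)^2=e^{\pm2i\theta_\qq}$. As $\nu$ varies, $(\psi\nu^2)(\fQ)^2$ runs uniformly over a coset of the $t(E)$-th roots of unity. The condition $\theta_\qq\le1/52$ defines an arc of length $1/13$. Since $t(E)\ge26\pi$, this arc contains a proportion at least $1/(52\pi)$ of the coset. Each member of $\mathcal C$ comes from exactly two pairs $(E,\psi)$. Summing over the pairs and using Corollary \ref{upper}, we get
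$$\PP_U(\mathcal C)\le52\pi\,\PP_U(\theta_\qq\le1/52)\le\frac{8\pi}{52}<\frac12 .$$

Now let $\Pi\notin\mathcal C$. If $\Pi$ does not have CM, then $\theta_\qq(\Pi)$ lies in a fixed finite set, by Lemma \ref{twists}. If it has CM by $E$, then $\qq$ is unramified in $E$, and so some $\qq'\in\Sigma$ is inert in $E$. In that case $a_{\qq'}(\Pi)=0$. By Corollary \ref{upper}, the mass of the complement of $\mathcal C$ tends to zero as $g(U)\to\infty$. Hence $g(U)$ is bounded.
\end{proof}

\begin{prop}\label{fixed}
Only finitely many congruence subgroups $\Gamma\subset\Gamma_{U_0}$ satisfy $d(\Gamma)\le d$.
\end{prop}

\begin{proof}
Since $\Gamma_{U_0}$ is finitely generated, it suffices to bound the index of $\Gamma$.

First suppose that $\Gamma=\Gamma_U$ with $U\subset U_0$ open. Choose three disjoint sets $\Sigma_1,\Sigma_2,\Sigma_3$ by Lemma \ref{sigma}. Put $K_i=\prod_{v\in\Sigma_i}U_{0,v}$ and $U_i=UK_i$. The genera $g(U_i)$ are bounded. By (A3), there are only finitely many possibilities for the groups $\Gamma_{U_i}$. So there is a compact open subgroup $W=\prod_v W_v$ of $B^1(\Af)$, independent of $U$, such that each $\Gamma_{U_i}$ contains the image of $B^1(F)\cap W$. By strong approximation, each $U_i$ contains the image of $W$.

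Let $y,y'\in K_1$ lie in the image of $\prod_{v\in\Sigma_1}W_v$. Then $yz\in U$ and $y'z'\in U$ for some $z\in K_2$ and $z'\in K_3$. The commutator of these two elements is $[y,y']$. Since $\mathfrak{sl}_2$ is a perfect Lie algebra, these commutators topologically generate an open subgroup of $K_1$, and this subgroup does not depend on $U$. Thus $[U_1:U]=[K_1:K_1\cap U]$ is bounded. So is the index of $\Gamma_U$.

Now let $\Gamma$ be any congruence subgroup with $d(\Gamma)\le d$. It contains the image of $B^1(F)\cap W'$ for some compact open $W'$. The morphism $\mathrm{sq}:G\to B^1$ given by $b\mapsto b^2/\nr(b)$ lifts the squaring map. By uniform continuity, there is an open normal subgroup $V\subset U_0$ with $\mathrm{sq}(u)^{-1}\mathrm{sq}(uv)\in W'$ for all $u\in U_0$ and $v\in V$.

Put $U=\Gamma V$. Then $\Gamma\subset\Gamma_U$, so $\Gamma_U$ has bounded index by the first case. Any $\gamma\in\Gamma_U$ has the form $\gamma_0v$ with $\gamma_0\in\Gamma$ and $v\in V$. Then $\mathrm{sq}(\gamma_0)^{-1}\mathrm{sq}(\gamma)\in B^1(F)\cap W'$, so $\gamma^2\in\Gamma$. The group $\Gamma_U$ has a bounded number of generators, so its squares generate a subgroup of bounded index.
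\end{proof}

\section{Proof of the Main Theorems}\label{s:proof}

Let $\Gamma$ be an arithmetic group, and choose a maximal $U$ with $\Gamma\subset\Gamma_U$. Then $d(U)\le d(\Gamma)$. For each of the three theorems it suffices to bound $g(U)$, for some such choice, independently of $F$, $B$ and $\Gamma$. Indeed, (A3) and (A1) then leave finitely many conjugacy classes of groups $\Gamma_U$, and Proposition \ref{fixed} applies to each.

\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be maximal with $d(U)\le1$, and suppose that $\cL=\cL(U)$ is large. Put
$$x=\cL^{2.1},\qquad r=\lceil x^{0.001}\rceil,\qquad\delta=x^{-0.45},\qquad w=\frac\delta{4r},\qquad H=72x^{0.1}.$$
Apply \eqref{cheb} with $L=F$. By Lemma \ref{size}, the error term for $y\le2x$ is $O(\sqrt x\,\cL\log x)=O(x^{0.98})$, and only $O(\cL)$ primes are not good. So at least $x/(2\log x)$ good primes have norm in $[x,2x]$.

For an integer $q\in[x,2x]$, let $I(q)$ be the set of integers in $[4q-H,4q]$. Distinct elements of $I(q)$ have distinct cores. Indeed, if $my^2>my'^2$ both lay in $I(q)$, their difference would be at least $my\ge\sqrt x>H$.

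Say that $q$ and $q'$ \emph{conflict} if an element of $I(q)$ has the same core as an element of $I(q')$. At most $\sqrt{8x}$ integers up to $8x$ have a given core. So a given $q$ conflicts with at most $(H+1)^2\sqrt{8x}=O(x^{0.7})$ values of $q'$.

We now choose distinct good primes $\qq_1,\dots,\qq_r$ with norms $q_i\in[x,2x]$. If some $r$ of the available primes have the same norm, we take those. Otherwise at least $x^{0.99}$ different norms occur, and we choose greedily $r$ primes whose norms pairwise do not conflict.

The hypotheses of Theorem \ref{edge} hold, because
$$r^2(\log x)^2/w\ll x^{0.453}(\log x)^2\qquad\text{and}\qquad\cL>x^{0.476}.$$
Apply it with $\vartheta_i=\delta(1+i/r)$. We obtain $\Pi\in\cA(U)$ whose angles $\theta_i=\theta_{\qq_i}(\Pi)$ are pairwise distinct and at most $3\delta$. By Corollary \ref{integral}, the number
$$a_{\qq_i}(\Pi)^2=4q_i-4q_i\sin^2\theta_i$$
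is an integer. It lies in $I(q_i)$, since $4q_i\sin^2\theta_i\le72x\delta^2=H$.

These $r$ integers have distinct cores. If the norms are equal, this is because they are distinct elements of a single set $I(q)$. Otherwise it is because the norms do not conflict. Hence $\QQ(\Pi)$ contains the square roots of $r$ distinct squarefree integers, and
$$[\QQ(\Pi):\QQ]\ge r>\cL^{0.002}.$$
For large $\cL$ this contradicts Proposition \ref{inner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
Again let $U$ be maximal with $d(U)\le1$ and $\cL=\cL(U)$ large. By Lemma \ref{size} and Chebyshev's estimates, there is a rational prime $p\nmid N\nn(U)$ with $\cL\le p\ll\cL$. All primes above $p$ are good. Since $n\le3$, either one of them has norm $p$, or $p$ is inert. In both cases we use Theorem \ref{edge} with $r=1$ and $x=N\qq$.

Suppose that $N\qq=p$. Fix an integer $T>36C_0+1$, and put $\delta=(C_0/p)^{1/2}$ and $w=\delta/(4T)$. The theorem applies, because $\sqrt p\,(\log p)^2=o(\cL)$. Use it with each of the centers $\delta(1+j/T)$, for $1\le j\le T$. This gives $T$ distinct values of
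$$4p-a_\qq(\Pi)^2=4p\sin^2\theta_\qq(\Pi)\in[0,36C_0].$$
They are all integers, which is impossible.

Suppose instead that $\qq=(p)$, and put $q=N\qq\ll\cL^3$. Now every $a_\qq(\Pi)$ is an integer, by Corollary \ref{integral}. Put $\delta=q^{-1/4}/4$ and $w=\delta/4$. The theorem applies, because $q^{1/4}(\log q)^2=o(\cL)$. The centers $\delta$ and $2\delta$ give two distinct values of $|a_\qq(\Pi)|=2\sqrt q\cos\theta_\qq(\Pi)$. Both lie in the interval $[2\sqrt q-9/16,\,2\sqrt q]$, which is again impossible.
\end{proof}

For Theorem \ref{level} we need one more result.

\begin{prop}\label{large}
Let $\Gamma$ be an arithmetic group with small image at $\pp$, and suppose that $d(\Gamma)\le d$, where $d\geq1$. Then $N\pp$ is bounded in terms of $d$ alone.
\end{prop}

\begin{proof}
Suppose that $q=N\pp$ is large. Choose a maximal $U_0$ that contains $\Gamma$ and has $U_{0,\pp}$ equal to the given conjugate of $\PGL_2(\cO_{F,\pp})$. Put $\overline G=\PGL_2(\FF_q)$, and let $P\subset\overline G$ be the image of $\Gamma$. Let $U$ be the kernel of $U_0\to\overline G$, and let $U_P$ be the preimage of $P$. Then $d(U_P)\le d$.

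We recall the character table of $\overline G$. Every irreducible representation $\tau$ has dimension at most $q+1$, and $|\tr\tau(b)|\le2$ for $b\ne1$. Hence
\begin{equation}\label{inv}
\dim\tau^{P'}\le\frac{\dim\tau}{|P'|}+2\qquad\text{for every subgroup }P'\subset\overline G.
\end{equation}
With at most four exceptions, $\tau=\tau_\xi$ has dimension $q\pm1$ and is attached to a pair $\{\xi,\xi^{-1}\}$ of characters of a cyclic maximal torus. Call $\tau_\xi$ \emph{large} if the values of $\xi^2$ generate a field of degree greater than $2d$. The number of irreducible representations that are not large is at most a constant $c(d)$.

Some large $\tau$ has $\tau^P\ne0$. Otherwise \eqref{inv} would give
$$q^3-q=|P|\sum_\tau\dim\tau\,\dim\tau^P\le c(d)(q+1)(q+1+6q^{3/2}),$$
which fails for large $q$. Fix such a $\tau=\tau_\xi$.

We show that $\tau$ occurs in $H^1(X_U,\CC)$. The stabilizer in $\overline G$ of the component $Y=X_{\Gamma_U}$ is the image $Q$ of $\Gamma_{U_0}$, and it acts faithfully on $Y$. By strong approximation $Q\supset\PSL_2(\FF_q)$. So $Y$ has genus at least $2$, and $\tau^Q=0$. Let $g_0$ be the genus of $Y/Q$, and let $Q_1,\dots,Q_b$ be inertia groups above the branch points. By Hurwitz's bound,
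$$e:=2g_0-2+\sum_{j}\bigl(1-|Q_j|^{-1}\bigr)\ge\frac1{42},$$
and so $b\le2(e+2)\le170e$. The Euler characteristic formula for the local system defined by $\tau$, together with \eqref{inv}, gives
\begin{align*}
\dim\mathrm{Hom}_Q(\tau,H^1(Y,\CC))&=(2g_0-2)\dim\tau+\sum_j(\dim\tau-\dim\tau^{Q_j})\\
&\ge e\dim\tau-2b\ \ge\ e(q-341)>0 .
\end{align*}
By Frobenius reciprocity, $\tau$ occurs in $H^1(X_U,\CC)$. So some $\Pi\in\cA(U)$ has $\Pi_\pp$ containing $\tau$. Since $\tau^P\ne0$, we have $\Pi\in\cA(U_P)$.

As $\Pi_\pp$ contains $\tau_\xi$, its Langlands parameter restricts to inertia as $\xi\oplus\xi^{-1}$, where $\xi$ is viewed as a tame character \cite{BH06}. Suppose that $\Pi$ has CM by $E$. Then $\eta_E$ is unramified at $\pp$, because $\xi^4\ne1$. It is unramified at the other finite places by Lemma \ref{nocm}(i). This contradicts Lemma \ref{nocm}(ii), so $\Pi$ does not have CM.

Finally, $(\Pi^\sigma)_\pp$ contains $\tau_{\sigma\xi}$, and the pair $\{(\sigma\xi)^2,(\sigma\xi)^{-2}\}$ is unchanged by quadratic twisting. Since $\tau$ is large, this pair takes more than $d$ values as $\sigma$ varies. This contradicts Lemma \ref{twists} for $U_P$.
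\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Let $\Gamma$ have small image at $\pp$, with $d(\Gamma)\le d$. Choose a maximal $U$ containing $\Gamma$ for which $\pp$ is good. Proposition \ref{large} bounds $N\pp$ in terms of $d$. Corollary \ref{small} then bounds $g(U)$ in terms of $d$.
\end{proof}

\end{document}
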